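\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows}
\usepackage{hyperref}

\newcommand{\TS}{\mathit{TS}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\stuteq}{\triangleq}
\newcommand{\rew}{\rightsquigarrow}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\fst}{\operatorname{first}}
\newcommand{\lst}{\operatorname{last}}
\newcommand{\rlast}{\rho_{\mathrm{last}}}
\newcommand{\rfirst}{\rho_{\mathrm{first}}}
\newcommand{\rpr}{\rho_{\mathrm{pr}}}
\newcommand{\pat}[2]{\langle #1,#2\rangle}
\newcommand{\cond}[1]{\textup{\textbf{#1}}}
\newcommand{\Dstar}{\cond{D1}$^\star$}

\title{Optimal Label Conditions for Stutter-Preserving Partial-Order Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
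\maketitle

\begin{abstract}
Partial-order reduction with stubborn sets allows a model checker to skip many interleavings.
Neele, Valmari and Willemse showed that the classical conditions fail to preserve stutter-trace equivalence, and repaired them by strengthening the commutation condition D1.
We determine how much of this repair is needed.
Requiring the two paths in D1 to be stutter equivalent is not enough.
It is enough to require in addition that the last change of label is not postponed.
This strictly generalises their theorem, can give exponentially smaller state spaces, and is optimal: admitting one further pair of label sequences makes the theorem false.
For systems without any finiteness assumption, we give a necessary and sufficient criterion for which postponements may be admitted.
Finally, we prove that a weakest sound local condition does not exist.
\end{abstract}

\section{Introduction}
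Model checking of concurrent systems is limited by the number of states that arise from interleaving their actions.
\emph{Partial-order reduction} (POR) counters this by exploring only some of the actions in each state, selected for instance as an ample set~\cite{Peled1993}, a persistent set~\cite{Godefroid1996} or a stubborn set~\cite{Valmari1992}.
If the reduced system is stutter-trace equivalent to the full one, it can be used to check any formula of LTL without the next operator (LTL$_{-X}$)~\cite{BaierKatoen}.

The central stubborn set condition, \cond{D1}, moves a selected action to the front of a path.
Neele, Valmari and Willemse~\cite{NVW2020,NVW2021} discovered that this can alter the state labels along the path, which invalidates the LTL$_{-X}$ theorem of~\cite{Valmari1992}.
They named this the \emph{inconsistent labelling problem}.
Their replacement \cond{D1'} demands that an invisible action being moved connects every state of the old path to the corresponding state of the new path.
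With \cond{D1'}, stutter-trace equivalence is preserved whenever the reduced system is finite (Theorem~\ref{thm:nvw} below).

Condition \cond{D1'} forces the two paths to agree label by label, although stutter equivalence ignores the moment at which a label changes.
This raises the question of how far the condition can be relaxed.
Our contributions are the following.
\begin{itemize}
\item We show that the obvious relaxation, which only requires the two paths to be stutter equivalent, is unsound on a system with five states.
\item We prove that it becomes sound if the \emph{last} change of label is not postponed (Theorem~\ref{thm:main}).
The remaining hypotheses of Theorem~\ref{thm:nvw} are weakened too.
The gain can be exponential (Example~\ref{ex:gain}).
\item We prove that this label condition is optimal.
Every further pair of label sequences has a finite deterministic counter-example (Theorem~\ref{thm:optimal}).
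\item We drop finiteness altogether, using a condition on infinite paths, and characterise exactly which postponements are then sound (Theorem~\ref{thm:exact}).
In this setting it is optimal to protect the \emph{first} change (Theorem~\ref{thm:first}).
\item We show that there is no weakest sound condition among all conditions that are checked state by state (Theorem~\ref{thm:noweakest}).
\end{itemize}

Section~\ref{sec:prelim} recalls the definitions and Section~\ref{sec:counter} contains the counter-example.
The new condition, its correctness and its optimality are the subject of Section~\ref{sec:weaken}.
Section~\ref{sec:infinite} treats infinite systems, and Section~\ref{sec:petri} derives a weaker visibility rule for Petri nets.
We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}
We work in the framework of~\cite{NVW2020,NVW2021}, with a set $\AP$ of atomic propositions and a set $\Act$ of actions.
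Subsets of $\AP$ are called \emph{labels} and are denoted $A, B$.

\begin{definition}
A \emph{labelled state transition system} (LSTS) $\TS = (S,\to,\hat s,L)$ consists of a set of states $S$, transitions ${\to} \subseteq S \times \Act \times S$, an initial state $\hat s$ and a labelling $L : S \to 2^{\AP}$.
\end{definition}

A path from $s$ to $t$ with action sequence $w$ is written $s \step{w} t$.
We omit $t$ if it is irrelevant or $w$ is infinite.
The length of a path is its number of transitions.
An action $a$ is \emph{enabled} in $s$ if $s \step{a}$, and a state without enabled actions is a \emph{deadlock}.
A path is \emph{initial} if it starts in $\hat s$, and \emph{complete} if it is infinite or ends in a deadlock.
An LSTS is \emph{deterministic} (\emph{image-finite}) if each state has at most one successor (finitely many successors) per action.

A transition $s \step{a} t$ is \emph{silent} if $L(s) = L(t)$.
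We fix a set $\Inv$ of \emph{invisible} actions, all of whose transitions must be silent.
The other actions are \emph{visible}.

\subsection{Stubborn Sets}
A \emph{reduction function} $r : S \to 2^{\Act}$ induces the \emph{reduced LSTS} $\TS_r$.
It is obtained by keeping the transitions $s \step{a} t$ with $a \in r(s)$ and restricting to the set $S_r$ of states that remain reachable from $\hat s$.
We call $\TS_r$ finite if $S_r$ is finite.

Given $s$, an action sequence is \emph{outside} if none of its actions belongs to $r(s)$.
An \emph{outside path} of $s$ is a path from $s$ with such a sequence.
An action of $r(s)$ is a \emph{key action} if it is enabled at the end of every finite outside path of $s$, and so in particular in $s$.
The following conditions are imposed on every $s \in S_r$, except for \cond{L}, which concerns $\TS_r$ as a whole.
\begin{description}
\item[D1] If $s \step{wa} t$, where $w$ is outside and $a \in r(s)$, then $s \step{aw} t$.
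\item[D1'] If $s = s_0 \step{a_1} \cdots \step{a_n} s_n \step{a} s'_n$, where $a_1 \dots a_n$ is outside and $a \in r(s)$, then there is a path $s \step{a} s'_0 \step{a_1} \cdots \step{a_n} s'_n$.
For invisible $a$, it can be chosen such that $s_i \step{a} s'_i$ for all $i$.
\item[D2w] Either $s$ is a deadlock or $r(s)$ has a key action.
\item[V] Either all enabled actions of $r(s)$ are invisible, or all visible actions are in $r(s)$.
\item[I] Either all enabled actions are visible, or $r(s)$ has an invisible key action.
\item[L] On each cycle of $\TS_r$, each visible action is in $r(s)$ for some state $s$ of the cycle.
\end{description}

\subsection{Stutter Equivalence}
The \emph{trace} $\trace(\pi)$ of a path $\pi$ is the sequence $x = x_0 x_1 \dots$ of the labels of its states.
A position $i \geq 1$ is a \emph{change} if $x_i \neq x_{i-1}$.
We write $\fst(x)$ for the least change ($\infty$ if there is none) and, if there are finitely many changes, $\lst(x)$ for the greatest ($0$ if there is none).
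The \emph{no-stutter trace} of $x$ consists of $x_0$ followed by the labels at the changes.
Two traces are \emph{stutter equivalent}, $x \stuteq y$, if they have the same no-stutter trace and are both finite or both infinite.
These notions apply to paths through their traces.
An infinite path with finitely many changes is \emph{divergent}.

\begin{definition}
Two LSTSs are \emph{stutter-trace equivalent} if each complete initial path of either is stutter equivalent to a complete initial path of the other.
\end{definition}

This is the definition of~\cite{NVW2021}.
It implies the same statement for all initial paths, used in~\cite{NVW2020}: extend the path to a complete one and truncate its counterpart.
The result that we set out to improve is the following.

\begin{theorem}[{\cite[Theorem 2]{NVW2020}, see also~\cite{NVW2021}}]
\label{thm:nvw}
If $r$ satisfies \cond{D1'}, \cond{D2w}, \cond{V}, \cond{I} and \cond{L}, and $\TS_r$ is finite, then $\TS_r$ and $\TS$ are stutter-trace equivalent.
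\end{theorem}

\section{Counter-Example}
\label{sec:counter}
The defect of \cond{D1} is that its two paths need not be stutter equivalent.
The most direct remedy would be to require just that.
\begin{description}
\item[D1s] For every path $\pi = s \step{wa} t$, where $w$ is outside and $a \in r(s)$, there is a path $\pi' = s \step{aw} t$ with $\pi' \stuteq \pi$.
\end{description}
Figure~\ref{fig:counter} shows that \cond{D1s} cannot replace \cond{D1'} in Theorem~\ref{thm:nvw}.
Action $a$ is invisible and $c$ is visible.
Let $r(0) = \{a\}$, and $r(s) = \Act$ for the other states.

\begin{figure}
\centering
\begin{tikzpicture}[->,>=stealth',auto,semithick,st/.style={draw,circle,inner sep=2.5pt}]
\node[st] (0) at (0,1.7) {$0$};
\node[st,dashed,fill=lightgray] (1) at (2.3,1.7) {$1$};
\node[st,dashed,fill=lightgray] (2) at (4.6,1.7) {$2$};
\node[st] (3) at (0,0) {$3$};
\node[st,fill=lightgray] (4) at (2.3,0) {$4$};
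\path (-0.8,1.7) edge (0)
 (0) edge[bend right=20] node[swap] {$a$} (3)
 (3) edge[bend right=20] node[swap] {$c$} (0)
 (3) edge[bend left=15] node {$c$} (4)
 (4) edge[bend left=15] node {$c$} (3);
\path[dashed]
 (0) edge node {$c$} (1)
 (1) edge[bend left=15] node {$c$} (2)
 (2) edge[bend left=15] node {$a$} (1)
 (1) edge node {$a$} (4);
\end{tikzpicture}
\caption{Condition \cond{D1s} loses a divergence. White states have label $A = \emptyset$ and grey states have label $B = \{q\}$. The reduction removes the dashed part.}
\label{fig:counter}
\end{figure}

The outside paths of state $0$ end in $0$, $1$ and $2$, so $a$ is an invisible key action.
Hence \cond{D2w}, \cond{V} and \cond{I} hold.
Every reduced cycle passes through state $3$, which gives \cond{L}.
For \cond{D1s}, there are two non-trivial cases:
\begin{itemize}
\item $0 \step{ca} 4$ has trace $ABB$, and $0 \step{ac} 4$ has trace $AAB$;
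\item $0 \step{cca} 1$ has trace $ABBB$, and $0 \step{acc} 1$ has trace $AAAB$.
\end{itemize}
Thus all conditions hold.
Nevertheless, $\square\Diamond\neg q$ is true in $\TS_r$, while the path $c(ca)^\omega$ violates it in $\TS$.

The second reordering hands the change from the first $c$ to the second.
The reduced system executes the first $c$ and is then back where it started.
So every action of the path is eventually executed, but the change never is.
In particular, stutter equivalence of the individual reorderings, which is what~\cite[Lemmata 1 and 2]{NVW2020} assert, does not by itself imply Theorem~\ref{thm:nvw}.
That theorem holds because \cond{D1'} also controls the positions of the changes.

\section{Weakening Condition D1'}
\label{sec:weaken}
It turns out that only one of these positions needs to be controlled.
We propose the following conditions.
\begin{description}
\item[D1$^\star$] For every path $\pi = s \step{wa} t$, where $w$ is outside and $a \in r(s)$, there is a path $\pi' = s \step{aw} t$ with $\pi' \stuteq \pi$ and $\lst(\pi') \leq \lst(\pi) + 1$.
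\item[K] If $s \step{w} t$, where $w$ is outside and non-empty, then $t$ has a silent outgoing transition with an action in $r(s)$.
\item[Lw] On each infinite path of silent transitions in $\TS_r$, each visible action is in $r(s)$ for some state $s$ of the path.
\end{description}
The term $+1$ accounts for the fact that every action of $w$ occurs one position later in $\pi'$.
Changes other than the last may move freely, and $a$ need not be enabled in the intermediate states of $\pi$.
Condition \cond{K} takes the place of \cond{D2w}, \cond{V} and \cond{I}.
For finite $\TS_r$, condition \cond{Lw} is \cond{L} restricted to cycles of silent transitions.
Together with the next lemma, this shows that the hypotheses of Theorem~\ref{thm:nvw} imply ours.

\begin{lemma}
\label{lem:implied}
Conditions \cond{D1'} and \cond{V} imply \Dstar.
Conditions \cond{D2w}, \cond{V} and \cond{I} imply that $r(s)$ has an invisible key action whenever $s$ has a non-empty outside path, and hence imply \cond{K}.
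\end{lemma}
\begin{proof}
Consider the two paths of \cond{D1'} and let $z = L(s_0) \dots L(s_n)$.
If $a$ is invisible, then $L(s'_i) = L(s_i)$ for all $i$.
If $a$ is visible, then $a_1,\dots,a_n$ are invisible by \cond{V}, because $a$ is enabled in $s$.
In these two cases the pair of traces has the form
\begin{equation}
\label{eq:basic}
(z\,z_n,\; z_0\,z) \qquad\text{or}\qquad (A^{n+1}B,\; AB^{n+1}),
\end{equation}
respectively. Both satisfy \Dstar.

Next, let $b \notin r(s)$ be enabled in $s$.
If $b$ is invisible, \cond{I} provides an invisible key action.
If $b$ is visible, the key action provided by \cond{D2w} is invisible by \cond{V}.
\qed
\end{proof}

\subsection{Correctness}
\label{sec:correctness}
Throughout this subsection we assume \cond{D1s}, \cond{K} and \cond{Lw}.
We use the reordering step of Valmari's construction~\cite{Valmari1992}.
The usual proof iterates this step on an infinite path and takes a limit.
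That would fail here, since under \Dstar{} a path with infinitely many changes may have all of them postponed forever.
We therefore reorder finite paths only, and assemble infinite paths inside $\TS_r$.

Let $\pi$ be a path of $\TS$ from $s \in S_r$ with actions $a_1 \dots a_\ell$, where $\ell \geq 1$.
A \emph{round} on $\pi$ proceeds as follows.
Its \emph{index} is the least $i$ with $a_i \in r(s)$.
If there is none, we use \cond{K} to append a silent transition with an action $a_{\ell+1} \in r(s)$, and the index is $i = \ell+1$.
We reorder the first $i$ transitions by \cond{D1s}, or by \Dstar{} if it holds, and keep the others.
The result is a transition of $\TS_r$ followed by a path $\pi^+$, and it is stutter equivalent to $\pi$.
The round is \emph{silent} if this transition is silent.
If $i \leq \ell$, then $\pi^+$ has the actions of $\pi$ with $a_i$ deleted, and ends in the same state as $\pi$.
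If $i = \ell+1$, it has the same actions as $\pi$.

Starting from $\pi_0$, put $\pi_{j+1} = \pi_j^+$ for as long as $\pi_j$ has positive length.
Let $s_j$ be the first state of $\pi_j$, and let $\sigma_j$ be the path of $\TS_r$ through $s_0,\dots,s_j$ that the rounds produce.
Then
\begin{equation}
\label{eq:inv}
\sigma_j \pi_j \stuteq \pi_0 \qquad\text{for all } j.
\end{equation}
So a silent round preserves the number of changes of $\pi_j$, and any other round decreases it by one.

\begin{lemma}
\label{lem:finite}
Every finite path $\pi_0$ from $s_0 \in S_r$ is stutter equivalent to a path of $\TS_r$ from $s_0$.
If $\pi_0$ ends in a deadlock, the latter path can be chosen to end in the same deadlock.
\end{lemma}
\begin{proof}
By \cond{K}, a non-empty path to a deadlock is not an outside path.
On such a path, every round decreases the length and keeps the final state.
This proves the second claim.

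For the first, it suffices by~\eqref{eq:inv} that some $\pi_j$ has no change.
Suppose otherwise. Then the rounds go on forever.
Neither the length of $\pi_j$ nor its number of changes increases, so both are eventually constant.
From then on all rounds are silent, and all $\pi_j$ have the same action sequence, which is outside for every $s_j$.
This sequence contains a visible action, because $\pi_j$ has a change.
That contradicts \cond{Lw}.
\qed
\end{proof}

\begin{lemma}
\label{lem:many}
If $\TS_r$ is finite, every initial path with infinitely many changes is stutter equivalent to an initial path of $\TS_r$.
\end{lemma}
\begin{proof}
Let $A_0 A_1 \dots$ be its no-stutter trace.
Consider the sequences $t_0 \dots t_k$ of states of $S_r$ such that $t_0 = \hat s$, $L(t_i) = A_i$, and $t_{i+1}$ can be reached from $t_i$ in $\TS_r$ by zero or more silent transitions followed by one non-silent transition.
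They form a tree, which is finitely branching because $S_r$ is finite.
Lemma~\ref{lem:finite}, applied to the prefixes of the given path, shows that the tree is infinite.
By K\"onig's lemma it has an infinite branch.
Concatenating the connecting paths along this branch gives the result.
\qed
\end{proof}

Only divergent paths remain, and only they need the bound in \Dstar.

\begin{lemma}
\label{lem:last}
Under \Dstar, a round on $\pi$ with index $i$ satisfies $\lst(\pi^+) \leq \lst(\pi)$.
The inequality is strict if $i \leq \lst(\pi)$.
\end{lemma}
\begin{proof}
Let $m = \lst(\pi)$, which is not affected by appending a silent transition.
Let $m'$ be the value of $\lst$ after reordering, so that $\lst(\pi^+) = \max(m'-1,0)$.
The labels from position $i$ onwards are untouched.
Hence $m' = m$ if $i < m$, and $m' \leq m$ if $i = m$.
In both cases $m \geq 1$, so $\lst(\pi^+) < m$.
If $i > m$, all changes lie in the reordered prefix and \Dstar{} gives $m' \leq m+1$.
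\qed
\end{proof}

\begin{lemma}
\label{lem:div}
If \Dstar{} holds and $\TS_r$ is finite, every divergent initial path $\pi$ is stutter equivalent to an initial path of $\TS_r$.
\end{lemma}
\begin{proof}
Let $N = |S_r|$ and $m = \lst(\pi)$.
Let $\pi_0$ be the prefix of $\pi$ of length $\ell = (2m+1)N$, which contains all changes of $\pi$.
A round shortens a path by at most one, so at least $\ell$ rounds are possible.
Let $\mu_j$ be the sum of $\lst(\pi_j)$ and the number of changes of $\pi_j$.
Neither summand increases with $j$, and $\mu_0 \leq 2m$.

We claim that $\mu_{j+N} < \mu_j$ whenever $\mu_j > 0$ and $j + N \leq \ell$.
Otherwise both summands are constant during these $N$ rounds.
Then the rounds are silent and, by Lemma~\ref{lem:last}, their indices all exceed $p = \lst(\pi_j) \geq 1$.
The $p$-th action of $\pi_j$ is visible.
It stays at position $p$ and belongs to none of $r(s_j),\dots,r(s_{j+N-1})$.
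But two of the states $s_j,\dots,s_{j+N}$ coincide, and repeating the silent cycle between them violates \cond{Lw}.

It follows that $\mu_{2mN} = 0$.
By~\eqref{eq:inv}, the path $\sigma_{2mN}$ has the no-stutter trace of $\pi$, and the next $N$ rounds are silent.
These rounds traverse a cycle of $\TS_r$.
Following $\sigma_\ell$ up to that cycle and then repeating the cycle forever yields the required path.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
If $r$ satisfies \Dstar, \cond{K} and \cond{Lw}, and $\TS_r$ is finite, then $\TS_r$ and $\TS$ are stutter-trace equivalent.
If $\TS$ has no divergent initial path, \cond{D1s} suffices in place of \Dstar.
\end{theorem}
\begin{proof}
Lemmata~\ref{lem:finite}, \ref{lem:many} and~\ref{lem:div} cover all complete initial paths of $\TS$, and only the last of them uses \Dstar.
Conversely, if an action outside $r(s)$ is enabled in $s \in S_r$, then \cond{K} and \cond{D1s} yield an action of $r(s)$ that is enabled in $s$.
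So every deadlock of $\TS_r$ is a deadlock of $\TS$, and every complete path of $\TS_r$ is a complete path of $\TS$.
\qed
\end{proof}

The full LSTS may be infinite and infinitely branching.
The next example shows that the step from \cond{D1'} to \Dstar{} alone can give an exponential gain.

\begin{example}
\label{ex:gain}
Take the states $(X,p)$ with $X \subseteq \{1,\dots,n\}$ and $p \in \{0,1,2\}$, starting from $(\{1,\dots,n\},0)$.
Action $c$ increments $p$ if $p < 2$.
For $i \in X$, both $k_i$ and $a_i$ remove $i$ from $X$, but $a_i$ is disabled when $p = 1$.
The only proposition holds iff $p = 2$.

Declare all $k_i$ and $a_i$ invisible.
For $X \neq \emptyset$ let $r(X,0) = \{k_i,a_i\}$ with $i = \min X$, and let $r(s) = \Act$ elsewhere.
Then $k_i$ is a key action, and moving $k_i$ or $a_i$ to the front does not affect the outside actions or the values of $p$ that they produce.
There are no cycles.
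So \Dstar, \cond{D2w}, \cond{V}, \cond{I} and \cond{L} hold, and $\TS_r$ has $n+3$ states.

Now let $r$ and $\Inv$ be any choice that satisfies the hypotheses of Theorem~\ref{thm:nvw}, and let $s = (X,0) \in S_r$ with $X \neq \emptyset$.
Suppose $c \notin r(s)$.
Since $c$ disables every $a_i$, some $k_i$ with $i \in X$ is a key action.
As $a_i$ disables $k_i$, we have $a_i \in r(s)$, and $a_i$ is invisible by \cond{V}.
Applied to $cca_i$, condition \cond{D1'} requires $a_i$ to be enabled in $(X,1)$, which is false.
Hence $c \in r(s)$.
For every $j \in X$, the sequence $a_jc$ is possible in $s$ but $ca_j$ is not, so $a_j \in r(s)$.
Therefore $\TS_r$ contains all $2^n$ states $(X,0)$.
\qed
\end{example}

\subsection{Optimality}
To compare \Dstar{} with every other restriction on the labels in \cond{D1}, we make the restriction a parameter.
A \emph{finite pattern} is a pair $(x,y)$ of finite traces that have the same number of labels, at least two, and agree on their first label and on their last label.
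For a set $\rho$ of patterns we define:
\begin{description}
\item[{D1$[\rho]$}] For every path $\pi = s \step{wa} t$, where $w$ is outside and $a \in r(s)$, there is a path $\pi' = s \step{aw} t$ with $(\trace(\pi),\trace(\pi')) \in \rho$.
\end{description}
Thus \Dstar{} is \cond{D1}$[\rlast]$, where $\rlast$ consists of the finite patterns with $x \stuteq y$ and $\lst(y) \leq \lst(x)+1$.
We call the patterns in~\eqref{eq:basic} \emph{basic}.

For $u = u_0 \dots u_n$ and $v = v_0 \dots v_n$ with $u_0 = v_0$ and $u_n = v_n$, we write $\pat{u}{v}$ for the pattern $(u\,u_n,\, v_0\,v)$ and call it \emph{silent}.
These are the patterns in which both $a$-transitions are silent.
Note that
\[
\pat{u}{v} \in \rlast \quad\text{iff}\quad u \stuteq v \text{ and } \lst(v) \leq \lst(u).
\]
Under \cond{V}, a visible $a$ only produces basic patterns.
In the setting of Theorem~\ref{thm:nvw}, the only way to weaken \Dstar{} by admitting more patterns is therefore to admit a silent one.
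The following construction will rule this out.

\begin{lemma}
\label{lem:gadget}
Let $\pat{u}{v}$ be a silent pattern such that $u$ has a change and $u_{n-1} = u_n$.
Put $\tilde u = u_0\,u_0 u_1 \dots u_{n-1}$.
There are a finite deterministic LSTS and a reduction function satisfying \cond{D1}, \cond{D2w}, \cond{V}, \cond{I} and \cond{L} such that:
\begin{itemize}
\item all instances of \cond{D1} have basic patterns, except for $\pat{u}{v}$ in a state $s_0$ and $\pat{v}{\tilde u}$ in another state $t_0$;
\item no state of $S_r$ has an infinite outside path; and
\item $\TS_r$ and $\TS$ are not stutter-trace equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
The assumptions imply $n \geq 2$.
Take four disjoint rows of states
\[
s_{-1}, s_0, \dots, s_n; \qquad t_0,\dots,t_n; \qquad \bar s_0,\dots,\bar s_n; \qquad \bar t_0,\dots,\bar t_n,
\]
with a $c$-transition from each state to the next one in its row.
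For $0 \leq i \leq n$, label $s_i$ and $\bar s_i$ with $u_i$, label $t_i$ and $\bar t_i$ with $v_i$, and add $s_i \step{k} \bar s_i$ and $t_i \step{k} \bar t_i$.
Label $s_{-1}$ with $u_0$ and add
\[
s_0 \step{a} t_0, \qquad s_n \step{a} t_n, \qquad t_0 \step{a} s_{-1}, \qquad t_n \step{a} s_{n-1}.
\]
All $a$- and $k$-transitions are silent, so we may take $\Inv = \{a,k\}$.
The initial state is $s_0$.
Let $r(s_0) = r(t_0) = \{a,k\}$, and $r(s) = \Act$ elsewhere.

The outside paths of $s_0$ and $t_0$ run along their rows, so $k$ is a key action in both states.
Hence \cond{D2w}, \cond{V} and \cond{I} hold.
The instances of \cond{D1} with empty $w$, and those for $c^ik$, have basic patterns.
The remaining two are
\begin{itemize}
\item $s_0 \step{c^na} t_n$, reordered to $s_0 \step{a} t_0 \step{c^n} t_n$, with pattern $\pat{u}{v}$; and
\item $t_0 \step{c^na} s_{n-1}$, reordered to $t_0 \step{a} s_{-1} \step{c^n} s_{n-1}$, with pattern $\pat{v}{\tilde u}$.
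\end{itemize}
The reduced LSTS consists of the cycle through $s_0, t_0, s_{-1}$ and the two barred rows, which are dead ends.
Since $r(s_{-1}) = \Act$, condition \cond{L} holds.
No infinite path of $\TS_r$ has a change, but the initial path $c^n(aac)^\omega$ of $\TS$ has one.
\qed
\end{proof}

\begin{theorem}
\label{thm:optimal}
For every silent pattern $\pat{u}{v} \notin \rlast$, there are a finite deterministic LSTS and a reduction function that satisfy \cond{D1}$[\rlast \cup \{\pat{u}{v}\}]$, \cond{D2w}, \cond{V}, \cond{I} and \cond{L}, such that $\TS_r$ and $\TS$ are not stutter-trace equivalent.
\end{theorem}
\begin{proof}
Suppose first that $u \stuteq v$.
Then $1 \leq \lst(u) < \lst(v) \leq n$, so Lemma~\ref{lem:gadget} applies.
Moreover, $\tilde u \stuteq v$ and $\lst(\tilde u) = \lst(u)+1 \leq \lst(v)$.
Hence $\pat{v}{\tilde u} \in \rlast$, and the lemma provides the example.

If $u \not\stuteq v$, then $n \geq 2$.
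Use only the rows $s_0,\dots,s_n$ and $t_0,\dots,t_n$ and $\bar s_0,\dots,\bar s_n$ of the construction, with their labels and the $c$- and $k$-transitions between these states.
Add $s_0 \step{a} t_0$, $s_n \step{a} t_n$ and $t_n \step{a} t_n$.
Let $\Inv = r(s_0) = \{a,k\}$, and $r(s) = \Act$ elsewhere.
The conditions hold as before.
The only infinite initial path of $\TS_r$ has the no-stutter trace of $v$, whereas $c^na^\omega$ has that of $u$.
\qed
\end{proof}

\section{Infinite LSTSs}
\label{sec:infinite}
We now make no assumption on the size or branching of $\TS$ and $\TS_r$.
Infinite outside paths are then treated explicitly, as in~\cite{Valmari1997}.
An \emph{infinite pattern} is a pair of infinite traces with the same first label.
From here on, $\rho$ may contain patterns of both kinds.
The following condition replaces \cond{K}.
\begin{description}
\item[{D3$[\rho]$}] Every non-empty complete outside path $\pi = s \step{w}$ is infinite, and for each such $\pi$ there are $a \in r(s)$ and $\pi' = s \step{aw}$ with $(\trace(\pi),\trace(\pi')) \in \rho$.
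\end{description}

\begin{definition}
A set of patterns $\rho$ is \emph{sound} if \cond{D1}$[\rho]$, \cond{D3}$[\rho]$ and \cond{Lw} imply that $\TS_r$ and $\TS$ are stutter-trace equivalent, for all $\Act$, $\TS$, $\Inv$ and $r$.
\end{definition}

A pattern $(x,y)$ is \emph{prompt} if it postpones nothing: $x \stuteq y$ and, for each $k$, the $k$-th change of $y$ is at most one position later than the $k$-th change of $x$.
Let $\rpr$ be the set of prompt patterns.
On image-finite systems, it already covers the conditions of Theorem~\ref{thm:nvw}, by the compactness argument of~\cite[Lemma 2]{NVW2020}.

\begin{lemma}
\label{lem:imagefinite}
For image-finite $\TS$, conditions \cond{D1'}, \cond{D2w}, \cond{V} and \cond{I} imply \cond{D1}$[\rpr]$ and \cond{D3}$[\rpr]$.
\end{lemma}
\begin{proof}
The patterns in~\eqref{eq:basic} are prompt, which gives \cond{D1}$[\rpr]$.
Let $s_0 \step{a_1} s_1 \step{a_2} \cdots$ be a non-empty complete outside path with trace $x$.
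By Lemma~\ref{lem:implied} there is an invisible key action $k$, so the path is infinite.
The paths $s_0 \step{k} s'_0 \step{a_1} \cdots \step{a_n} s'_n$ with $s_i \step{k} s'_i$ for all $i \leq n$ form a finitely branching tree, which is infinite by \cond{D1'}.
An infinite branch has trace $x_0x$, and $(x,x_0x)$ is prompt.
\qed
\end{proof}

\subsection{Characterisation}
We determine which patterns can be added to $\rpr$.
Let $\alpha$ and $\beta$ be infinite traces that have the same first label $A$ and at least one change each.
We write $\alpha \rew \beta$ if
\[
\alpha = x\gamma \quad\text{and}\quad A\beta = y\gamma \qquad\text{for some } (x,y) \in \rho \text{ and some } \gamma,
\]
where $\gamma$ is empty if the pattern is infinite.
This describes the effect of a silent round on the trace.
A step with $\alpha = A\beta$ is called a \emph{drop}.
Every drop is justified by the prompt pattern $(AA,AA)$.
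We say that $\rho$ \emph{stalls} if there is an infinite sequence $\alpha^0 \rew \alpha^1 \rew \cdots$ that contains infinitely many drops.
This property refers to label sequences only.

\begin{theorem}
\label{thm:exact}
A set $\rho \supseteq \rpr$ is sound if and only if $x \stuteq y$ for all $(x,y) \in \rho$ and $\rho$ does not stall.
\end{theorem}
\begin{proof}
\emph{If.}
Suppose that $s \in S_r$ is not a deadlock of $\TS$.
Applying \cond{D1}$[\rho]$ or \cond{D3}$[\rho]$ to a complete path from $s$ yields an enabled action in $r(s)$.
So complete paths of $\TS_r$ are complete in $\TS$.

Let $\pi_0$ be a complete initial path of $\TS$.
We perform rounds as in Section~\ref{sec:correctness}, reordering by \cond{D1}$[\rho]$.
If $\pi_j$ is an outside path, we use \cond{D3}$[\rho]$ instead and say that the index is $\infty$.
Equation~\eqref{eq:inv} still holds.
If $\pi_0$ ends in a deadlock, each round shortens the path, so the rounds reach that deadlock.
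Otherwise they produce an infinite path $\sigma$ of $\TS_r$.
If $\sigma$ has infinitely many changes, or some $\pi_j$ has none, then $\sigma \stuteq \pi_0$ by~\eqref{eq:inv}.

In the remaining case every $\alpha^j = \trace(\pi_j)$ has a change, and eventually all rounds are silent.
Consider only those rounds, so that $\alpha^j \rew \alpha^{j+1}$.
We show that $\rho$ stalls.
Let $i_j$ be the index of the round on $\pi_j$, and let $f_j = \fst(\alpha^j)$.

We have $i_j \leq f_j$ infinitely often.
Indeed, suppose $i_j > f_j$ for all $j \geq J$, and choose $j \geq J$ with $f_j$ minimal.
All rounds from $j$ onwards then have an index greater than $f_j$.
So the $f_j$-th action of $\pi_j$, which is visible, stays in place and is in no $r(s_l)$ with $l \geq j$.
This contradicts \cond{Lw}.

Let $(x,y)$ be the pattern of a round with $i_j \leq f_j$.
If $i_j < f_j$, then $x$ has no change, so $y = x$ and the step is a drop.
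If $i_j = f_j = f$, then $x = A^fB$ and $y = A^gB^{f+1-g}$ for some $A \neq B$ and $2 \leq g \leq f$.
In this case $\alpha^j = A^fB\gamma$ drops to $\alpha' = A^{f-1}B\gamma$.
The infinite pattern $(\alpha', y\gamma)$ is prompt, so $\alpha' \rew \alpha^{j+1}$.
Inserting these intermediate traces gives a sequence with infinitely many drops.

\medskip\noindent
\emph{Only if.}
In both constructions below, all actions are declared visible.
States with $r(s) = \Act$ satisfy \cond{D1}$[\rho]$ and \cond{D3}$[\rho]$ trivially.

Let $(x,y) \in \rho$ with $x \not\stuteq y$.
If the pattern is finite, take two paths from $\hat s$ with actions $c^na$ and $ac^n$ and traces $x$ and $y$, sharing only their end points.
If it is infinite, use $c^\omega$ and $ac^\omega$, sharing only $\hat s$.
Let $r(\hat s) = \{a\}$, and $r(s) = \Act$ elsewhere.
All three conditions hold, and the only complete initial path of $\TS_r$ has trace $y$.
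So $\rho$ is not sound.

Now let $\alpha^0 \rew \alpha^1 \rew \cdots$ witness stalling.
Choose a pattern $(x^j,y^j)$ for each step, taking $(AA,AA)$ for the drops.
Let $i_j + 1$ be the number of labels in $x^j$, where $i_j = \infty$ is allowed.
We construct paths $\pi_j$ with trace $\alpha^j$ and call their first states $s_j$.
The path $\pi_0$ has pairwise distinct states and pairwise distinct actions, and $\hat s = s_0$.
\begin{itemize}
\item If $i_j$ is finite, let $b_j$ be the $i_j$-th action of $\pi_j$.
The path $\pi_{j+1}$ has the actions of $\pi_j$ without $b_j$.
Its first $i_j - 1$ states are new, and it continues with the suffix of $\pi_j$ from position $i_j$.
\item If $i_j = \infty$, let $b_j$ be a new action.
The path $\pi_{j+1}$ has the actions of $\pi_j$, and all its states are new.
\end{itemize}
The new states are labelled according to $\alpha^{j+1}$.
On a shared suffix the labels are already correct, by the definition of $\rew$ and because $x^j$ and $y^j$ end in the same label.
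If $i_j > 1$, add the transition $s_j \step{b_j} s_{j+1}$ and put $r(s_j) = \{b_j\}$.
For $i_j = 1$ this transition already exists.
In all other states, including $s_j$ with $i_j = 1$, put $r(s) = \Act$.

Apart from the added transitions, every state has exactly one outgoing transition.
The states of $\pi_j$ at positions below $i_j$ lie on no later path.
Hence those at positions $p$ with $1 \leq p < i_j$ differ from every $s_l$ and have no added transition.
It follows that the outside paths of $s_j$ are prefixes of $\pi_j$.
The only non-trivial instance of \cond{D1}$[\rho]$ or \cond{D3}$[\rho]$ in $s_j$ is therefore the one with pattern $(x^j,y^j)$, and it is satisfied by construction.

The reduced LSTS is the single path through $s_0, s_1, \dots$, which has no change.
It satisfies \cond{Lw}, because $r(s_j) = \Act$ at every drop.
Since $\pi_0$ has a change, $\rho$ is not sound.
\qed
\end{proof}

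Let $\rfirst$ be the set of all finite and infinite patterns $(x,y)$ with $x \stuteq y$ and $\fst(y) \leq \fst(x)+1$.
It contains $\rpr$.

\begin{theorem}
\label{thm:first}
The set $\rfirst$ is sound, and no proper superset of it is sound.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:exact}.
Let $\alpha \rew \beta$ by $(x,y) \in \rfirst$.
If $x$ has no change, the step is a drop.
Otherwise $\fst(\beta) = \fst(y)-1 \leq \fst(x) = \fst(\alpha)$.
Every drop decreases $\fst$, so $\rfirst$ does not stall.

Let $\rho \supseteq \rfirst$ contain a pattern $(x,y) \notin \rfirst$.
We may assume $x \stuteq y$, so both have a change and $\fst(y) \geq \fst(x)+2$.
In particular $y$ begins with two equal labels $AA$.
The pattern thus yields a step $\alpha \rew \beta$ with $\alpha \stuteq \beta$ and $\fst(\beta) \geq \fst(\alpha)+1$.
Then $\beta$ drops to a trace $\beta'$ with $\fst(\beta') \geq \fst(\alpha)$.
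The infinite pattern $(\beta',A\alpha)$ lies in $\rfirst$, so $\beta' \rew \alpha$.
Repeating these three steps shows that $\rho$ stalls.
\qed
\end{proof}

\begin{remark}
Finiteness cannot be removed from Theorem~\ref{thm:main}.
For $j \geq 1$, let $\beta^j$ be the trace over $\{A,B\}$ that starts with $A$ and has its changes at $1,\dots,j$ and at $j+2,j+4,\dots$.
A silent pattern in $\rlast$ with $n = j+2$ postpones the first $j$ changes by one and keeps the change at $j+2$.
Followed by a drop, it turns $\beta^j$ into $\beta^{j+2}$.
The last construction in the proof of Theorem~\ref{thm:exact} now gives a counter-example satisfying \Dstar{} and \cond{Lw}.
To obtain \cond{K}, add an action $k$ to each $r(s_j)$ that leads to a dead-end copy of the longest outside path, as in Lemma~\ref{lem:gadget}.
\end{remark}

\subsection{No Weakest Condition}
One might hope for a single condition that subsumes both Theorem~\ref{thm:main} and Theorem~\ref{thm:first}, perhaps one that is not based on patterns.
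A \emph{local condition} is an arbitrary property of $\TS$, $\Inv$, a state $s$ and the set $r(s)$.
It is \emph{adequate} if $\TS_r$ and $\TS$ are stutter-trace equivalent whenever $\TS_r$ is finite, \cond{L} holds, and the condition holds in every $s \in S_r$.

\begin{theorem}
\label{thm:noweakest}
There is no weakest adequate local condition.
This remains true if attention is restricted to finite deterministic LSTSs and to reductions that satisfy \cond{D1}, \cond{D2w}, \cond{V} and \cond{I}.
\end{theorem}
\begin{proof}
Let $C_1$ be the conjunction of \Dstar{} and \cond{K}, and $C_2$ that of \cond{D1}$[\rfirst]$ and \cond{D3}$[\rfirst]$.
They are adequate by Theorems~\ref{thm:main} and~\ref{thm:first}.
Apply Lemma~\ref{lem:gadget} with $u = ABAA$ and $v = ABBA$, where $A \neq B$, so that $\tilde u = AABA$.
State $s_0$ satisfies $C_2$, because $\pat{u}{v} \in \rfirst$ and $s_0$ has no complete outside path.
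All other states of $S_r$ satisfy $C_1$, by Lemma~\ref{lem:implied} and because $\pat{v}{\tilde u} \in \rlast$.
A condition implied by each of $C_1$ and $C_2$ therefore holds throughout this counter-example, and is not adequate.
\qed
\end{proof}

\section{Petri Nets}
\label{sec:petri}
Our conditions quantify over paths, so an implementation has to approximate them.
We give an approximation for Petri nets that allows visible transitions to overtake each other.

Consider a net with places $P$, transitions $T$ and arc weights $W$.
Its LSTS has the markings $m \in \mathbb{N}^P$ as states and $T$ as actions.
A transition $t$ is enabled in $m$ if $m(p) \geq W(p,t)$ for all $p$.
It leads to $m + d_t$, where $d_t(p) = W(t,p) - W(p,t)$.
Assume that $L(m)$ depends only on $f(m)$, for a linear map $f : \mathbb{Z}^P \to \mathbb{Z}^h$.
This covers every finite set of linear propositions.
We call $e(t) = f(d_t)$ the \emph{effect} of $t$, and let $\Inv$ consist of the transitions with effect $0$; compare value invisibility in~\cite{NVW2020}.
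\begin{description}
\item[Ve] If $t \in r(m)$ is enabled and $e(t) \neq 0$, then $r(m)$ contains every transition whose effect is neither $0$ nor $e(t)$.
\item[Ie] If $m$ has an infinite outside path, then $r(m)$ has a key action with effect $0$.
\end{description}
Condition \cond{Ve} is a closure rule of the same kind as \cond{V}, and it follows from \cond{V}.
By Lemma~\ref{lem:implied}, \cond{Ie} follows from \cond{D2w}, \cond{V} and \cond{I}.

\begin{theorem}
\label{thm:petri}
For every such net, bounded or not, \cond{D1}, \cond{D2w}, \cond{Ve}, \cond{Ie} and \cond{Lw} imply that $\TS_r$ and $\TS$ are stutter-trace equivalent.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:first}, it suffices to verify \cond{D1}$[\rpr]$ and \cond{D3}$[\rpr]$.
Let $\pi = m \step{wt} m'$ and $\pi' = m \step{tw} m'$ be as in \cond{D1}.
If $e(t) = 0$, corresponding markings on the two paths differ by $d_t$ and have the same label, so the pattern is basic.
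Otherwise, by \cond{Ve}, every step of either path has effect $0$ or $e(t)$.
Up to repetitions, $f$ then takes the same values $f(m), f(m)+e(t), \dots, f(m')$ along both paths.
Every prefix of $tw$ contains at least as many steps with effect $e(t)$ as the equally long prefix of $wt$.
So $\pi'$ reaches each value no later than $\pi$, and the pattern is prompt.

By \cond{D2w}, a non-empty complete outside path $m \step{w}$ is infinite.
Let $x$ be its trace and $t$ the key action given by \cond{Ie}.
By \cond{D1}, we have $m \step{tw'}$ for every finite prefix $w'$ of $w$, and hence $m \step{tw}$ by determinism.
This path has trace $x_0x$, so the pattern is prompt.
\qed
\end{proof}

\begin{example}
Let each of the places $p_1,\dots,p_n$ hold one token, and let $t_i$ move the token from $p_i$ to an initially empty place $p$.
The proposition is $m(p) \geq k$, for some $1 \leq k \leq n$.
Every $t_i$ changes its truth value in some reachable marking, so \cond{V} and \cond{D2w} force all $2^n$ reachable markings to be explored.
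With $f(m) = m(p)$, however, all transitions have the same effect.
Selecting a single enabled transition in each non-deadlock marking satisfies the hypotheses of Theorem~\ref{thm:petri} and leaves $n+1$ markings.
\qed
\end{example}

\section{Related Work}
\label{sec:related}
The closest work is that of Neele, Valmari and Willemse~\cite{NVW2020}, whose journal version~\cite{NVW2021} supplies full proofs for \cond{D1'}.
They also show that \cond{D1} suffices for consistently labelled systems, and identify classes of Petri nets with this property.
Those results retain \cond{V}, so they do not yield Theorem~\ref{thm:petri}.
The use of a dead-end row to supply a key action in Lemma~\ref{lem:gadget}, and the second case of Theorem~\ref{thm:optimal}, are adapted from their counter-example.

Our rounds go back to Valmari~\cite{Valmari1992}.
Conditions on infinite outside paths, and versions of \cond{L} for infinite paths, also occur in his work~\cite{Valmari1997,Valmari1998}.
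There they guarantee that visible actions are not lost.
Section~\ref{sec:counter} shows that the progress of label changes is a separate matter.

Several methods relax visibility by exploiting the formula under verification.
Examples are the relaxed visibility of Peled, Valmari and Kokkarinen~\cite{PVK2001}, the transparent reduction of Siegel~\cite{Siegel2012}, and the automata-driven stubborn sets of Jensen et al.~\cite{JSUV2022}.
Our conditions preserve stutter-trace equivalence itself, and hence all LTL$_{-X}$ formulas over the given propositions at once.

Paviot-Adet et al.~\cite{PPRT2025} also distinguish between stutter equivalent words.
They treat the addition and removal of stuttering separately, in order to apply structural reductions to stutter-sensitive properties.
Optimality in dynamic POR~\cite{AAJS2017} refers to exploring one execution per Mazurkiewicz trace, whereas here it refers to the strength of a condition.

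\section{Conclusion}
\label{sec:conclusion}
To solve the inconsistent labelling problem, reordered paths need not agree label by label, but stutter equivalence alone is too little.
For finite reduced LSTSs, it suffices that the last change is not postponed.
For arbitrary LSTSs, it suffices that the first change is not postponed, on finite and infinite paths.
Neither condition tolerates an additional pattern in the sense of Theorems~\ref{thm:optimal} and~\ref{thm:first}, and no adequate local condition subsumes both.

These optimality results concern the labels of reordered paths; we do not claim that \cond{K} or \cond{Lw} is optimal.
How much additional reduction \cond{Ve} gives on practical models remains to be measured.

\begin{thebibliography}{99}

\bibitem{AAJS2017}
Abdulla, P.A., Aronis, S., Jonsson, B., Sagonas, K.: Source sets: a foundation for optimal dynamic partial order reduction. J. ACM 64(4) (2017)

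\bibitem{BaierKatoen}
Baier, C., Katoen, J.P.: Principles of Model Checking. MIT Press (2008)

\bibitem{Godefroid1996}
Godefroid, P.: Partial-Order Methods for the Verification of Concurrent Systems. LNCS, vol. 1032. Springer (1996)

\bibitem{JSUV2022}
Jensen, P.G., Srba, J., Ulrik, N.J., Virenfeldt, S.M.: Automata-driven partial order reduction and guided search for LTL model checking. In: VMCAI 2022. LNCS, vol. 13182. Springer (2022)

\bibitem{NVW2020}
Neele, T., Valmari, A., Willemse, T.A.C.: The inconsistent labelling problem of stutter-preserving partial-order reduction. In: FoSSaCS 2020. LNCS, vol. 12077. Springer (2020). Numbering follows arXiv:1910.09829 (October 2019)

\bibitem{NVW2021}
Neele, T., Valmari, A., Willemse, T.A.C.: A detailed account of the inconsistent labelling problem of stutter-preserving partial-order reduction. Log. Methods Comput. Sci. 17(3), 8:1--8:27 (2021)

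\bibitem{PPRT2025}
Paviot-Adet, E., Poitrenaud, D., Renault, E., Thierry-Mieg, Y.: Structural reductions and stutter sensitive properties. Log. Methods Comput. Sci. 21(2), 15:1--15:25 (2025)

\bibitem{Peled1993}
Peled, D.: All from one, one for all: on model checking using representatives. In: CAV 1993. LNCS, vol. 697, pp. 409--423. Springer (1993)

\bibitem{PVK2001}
Peled, D., Valmari, A., Kokkarinen, I.: Relaxed visibility enhances partial order reduction. Formal Methods Syst. Des. 19(3), 275--289 (2001)

\bibitem{Siegel2012}
Siegel, S.F.: Transparent partial order reduction. Formal Methods Syst. Des. 40(1), 1--19 (2012)

\bibitem{Valmari1992}
Valmari, A.: A stubborn attack on state explosion. Formal Methods Syst. Des. 1(4), 297--322 (1992)

\bibitem{Valmari1997}
Valmari, A.: Stubborn set methods for process algebras. In: Partial Order Methods in Verification. DIMACS Series, vol. 29, pp. 213--231. AMS (1997)

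\bibitem{Valmari1998}
Valmari, A.: The state explosion problem. In: Lectures on Petri Nets I. LNCS, vol. 1491, pp. 429--528. Springer (1998)

\end{thebibliography}

\end{document}
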